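\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide, amsmath, amssymb, amsthm, enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\let\phi\varphi
\let\epsilon\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\half}{\left\lfloor\frac n2\right\rfloor}
\newcommand{\dx}{\,\mathrm{d}x}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\step}[2]{\par\vspace{3mm}\noindent\textbf{Step #1:} \textsl{#2}\par\nopagebreak}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
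\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Injectivity of weak limits: the sharp range]{Injectivity of weak limits of Sobolev homeomorphisms: the sharp range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{limits of Sobolev homeomorphisms, injectivity almost everywhere, sign of the Jacobian, topological degree}
\subjclass[2020]{46E35}

\begin{abstract}
We find all dimensions and exponents for which the non-interpenetration of matter, understood as injectivity a.e., survives weak convergence of Sobolev homeomorphisms.

Bouchala, Hencl and Zhu proved that a weak $W^{1,p}$ limit of homeomorphisms with $J_f>0$ a.e.\ is injective a.e.\ if $n\le 3$ or $p>\half$. We prove this also for $n=4$ and $p=2$. In every remaining case, including $p=\half$ for $n\geq5$, we show that each $W^{1,p}$ mapping on a bounded Lipschitz domain is a weak limit of diffeomorphisms, so injectivity fails. The four-dimensional argument also shows that the Jacobian of a $W^{1,2}$ homeomorphism in $\R^4$ cannot change sign.
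\end{abstract}

\maketitle

\section{Introduction}

In Nonlinear Elasticity a body is represented by a domain $\Omega\subset\R^n$ and its deformation by a mapping $f\colon\Omega\to\R^n$. Two parts of the body cannot occupy the same place, so $f$ should be one-to-one in a suitable sense. For the direct method of the Calculus of Variations this property has to be stable under weak convergence.

Several ways to achieve this are known. Ball \cite{B} gave conditions on the energy and on the boundary values which force $f$ to be a homeomorphism. Ciarlet and Ne\v{c}as \cite{CN} obtained injectivity almost everywhere from the constraint $\int_\Omega J_f\le|f(\Omega)|$, and M\"uller and Spector \cite{MS} obtained it from their (INV) condition, which allows cavitation. One can also work directly with weak limits of Sobolev homeomorphisms. In the plane these were described by Iwaniec and Onninen \cite{IO} and by De Philippis and Pratelli \cite{DPP}. In higher dimensions they satisfy (INV) if $p>n-1$, while for $p\le n-1$ many points may have a continuum as their preimage, see \cite{BHM}.

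Nevertheless, Bouchala, Hencl and Zhu \cite[Theorem 1.1]{BHZ} proved the following. If
\begin{equation}\label{old}
n\in\{2,3\}\text{ and }p\geq1,\qquad\text{or}\qquad n\geq4\text{ and }p>\left\lfloor\tfrac n2\right\rfloor,
\end{equation}
if homeomorphisms $f_k$ converge to $f$ weakly in $W^{1,p}(\Omega,\R^n)$, and if $J_f>0$ a.e., then $f$ is injective a.e. Campbell, Dole\v{z}alov\'a and Hencl \cite[Theorem 3.1]{CDH} obtained a version on the set $\{J_f>0\}$ in the same range and applied it to variational problems. The authors of \cite{BHZ} asked whether the condition $p>\half$ is sharp and whether there are counterexamples below it. Our main result answers this for all $n$ and $p$.

\begin{theorem}\label{main}
Let $n\geq2$, $1\le p<\infty$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item Every weak limit $f$ of a sequence of homeomorphisms in $W^{1,p}(\Omega,\R^n)$ which satisfies $J_f>0$ a.e.\ is injective a.e.
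\item Either $n\le4$ and $p\geq\half$, or $n\geq5$ and $p>\half$.
\end{enumerate}
\end{theorem}

Thus exactly one pair, $n=4$ and $p=2$, can be added to \eqref{old}. For this pair we prove a stronger statement, valid in any domain.

\begin{theorem}\label{four}
Let $\Omega\subset\R^4$ be a domain and let $f_k\in W^{1,2}(\Omega,\R^4)$ be homeomorphisms with $f_k\wto f$ weakly in $W^{1,2}$.
\begin{enumerate}[\upshape(a)]
\item There is a null set $N\subset\Omega$ such that $f$ is injective on $\{J_f\neq0\}\setminus N$.
\item If all $f_k$ are sense preserving, then $J_f\geq0$ a.e.
\end{enumerate}
In particular, every homeomorphism in $W^{1,2}_{\rm loc}(\Omega,\R^4)$ satisfies $J_f\geq0$ a.e.\ or $J_f\le0$ a.e.
\end{theorem}

The last assertion concerns Haj\l{}asz's question whether the Jacobian of a Sobolev homeomorphism can change sign. Hencl and Mal\'y \cite{HM} showed that it cannot in the range \eqref{old}, or when $Df$ belongs to the Lorentz space $L^{\lfloor n/2\rfloor,1}$. Hencl and Onninen \cite{HO} treated weak limits in the range \eqref{old}, and Petr \cite{P} recently treated $BV$ homeomorphisms and their limits for $n\le3$. For $n\geq4$ and $p<\half$ the sign can change, by Hencl and Vejnar \cite{HV} and Campbell, Hencl and Tengvall \cite{CHT}. For $p=\half$ Goldstein and Haj\l{}asz \cite{GH} excluded a change of sign under additional assumptions, among them the Sobolev regularity of $f^{-1}$. The general limiting case is posed in \cite[Question 1]{GH} and listed as open in \cite{H,P}. Theorem \ref{four} settles it for $n=4$.

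Outside the range (ii), being a weak limit of homeomorphisms is no restriction at all.

\begin{theorem}\label{dense}
Let $n=4$ and $1\le p<2$, or let $n\geq5$ and $1\le p\le\half$. Let $\Omega\subset\R^n$ be a bounded Lipschitz domain. Then for every $f\in W^{1,p}(\Omega,\R^n)$ there are sense preserving $C^\infty$ diffeomorphisms $f_k$ of $\R^n$ such that $f_k\wto f$ weakly in $W^{1,p}(\Omega,\R^n)$ and the functions $|Df_k|^p$ are uniformly integrable on $\Omega$.
\end{theorem}

Taking for $f$ a reflection, we see that (ii) is also the exact range in which weak limits of sense preserving homeomorphisms have $J_f\geq0$. It also follows that the homeomorphisms from \cite{HV,CHT}, which are not strong limits of diffeomorphisms, are weak limits of them; this possibility was raised in \cite[Section 3]{H}. Note that Theorem \ref{dense} prescribes neither the boundary values nor the images of the $f_k$. It also does not decide Haj\l{}asz's question for a single homeomorphism when $n\geq5$ and $p=\half$.

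We now describe the proofs. The arguments in \cite{HM,HO,BHZ} blow up the mapping at a typical point and use linked spheres of dimension less than $p$, on which the mappings are uniformly close to a linear one. We keep the blow-up. However, for $n=4$ and $p=2$ one of the spheres is two-dimensional, and its image may have long tentacles. These have small area, so most translates of a fixed two-dimensional torus in the target miss them. We therefore take two three-dimensional balls which cut the torus in a meridian and in a parallel. Their images still cut the torus in these two homology classes, and hence they must meet. A homeomorphism cannot do this to two disjoint balls. The torus is the Clifford torus at a double point of two surfaces, a standard object in four-dimensional topology, see \cite{FQ}. The area of the tentacles is small because a bounded amount of energy cannot create large deviations at all scales; a principle of this kind is used along lines in~\cite{P}.

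For Theorem \ref{dense} we push almost all of $\Omega$ close to the $d$-dimensional skeleton of a fine grid, where $p<d+1$. We use the radial projections of Federer and Fleming \cite{FF}, familiar in the Sobolev setting from the work of Bethuel \cite{Be}. It then remains to approximate a given mapping by diffeomorphisms on the skeleton only, which we do one coordinate at a time. A diffeomorphism changing only the last coordinate has to keep the order of points on each vertical line, and this is the only obstruction. If $n\geq2d+2$, a generic projection of the skeleton has no double points; this is the classical general position argument. If $n=2d+1$, the double points are isolated, and they have zero capacity for $d\geq2$. If $n=2d$, they form curves. We cut these into $N$ pieces and correct the order alternately on the upper and on the lower sheet. The cost is of order $N^{2-d}$, which tends to zero exactly when $d\geq3$.

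\section{Preliminaries}

We write $B(a,r)$ for open balls, $|E|$ for the Lebesgue measure, $\cH^j$ for the Hausdorff measure and $t^+=\max\{t,0\}$. The constant $C$ may change from line to line. A homeomorphism $f\colon\Omega\to\R^n$ means a homeomorphism onto its image. Its local degree is either $1$ at all points of the domain $\Omega$ or $-1$ at all points, and $f$ is accordingly called sense preserving or sense reversing.

\begin{definition}
A mapping $f\colon\Omega\to\R^n$ is injective a.e.\ if its restriction to the complement of some null set is injective.
\end{definition}

We need two standard results. For the first see \cite[Sections 1.6, 1.7 and 6.1]{EG}. The second is the parametric transversality theorem, see \cite[Chapter 2, \S3]{GP}.

\begin{lemma}\label{diff}
Let $f\in W^{1,1}_{\rm loc}(\Omega,\R^n)$ and let $\mu$ be a finite Borel measure on $\Omega$ whose absolutely continuous part has density $\theta$. Then for a.e.\ $a\in\Omega$ we have, as $r\to0$,
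$$
\int_{B(a,r)}|f(x)-f(a)-Df(a)(x-a)|\dx=o(r^{n+1}),\qquad
\bigl|\mu-\theta(a)\mathcal L^n\bigr|(B(a,r))=o(r^n).
$$
\end{lemma}

\begin{lemma}\label{sard}
Let $X$ be a smooth manifold, $V$ a finite-dimensional vector space and $H\colon X\times V\to\R^m$ a smooth mapping such that $H(x,\cdot)$ is a submersion for every $x$. Then for a.e.\ $P\in V$ the zero set of $H(\cdot,P)$ is either empty or a smooth submanifold of $X$ of dimension $\dim X-m$. In particular, it is empty if $\dim X<m$.
\end{lemma}

\subsection{Triple intersection number}
In $\R^4$ we fix a torus and two closed three-dimensional balls,
\begin{align*}
\bT&:=\{x_1^2+x_2^2=x_3^2+x_4^2=1\}=\mathbb S^1\times\mathbb S^1,\\
\bB_1&:=\{x_4=0,\ x_1^2+x_2^2+(x_3-2)^2\le4\},\\
\bB_2&:=\{x_2=0,\ (x_1-2)^2+x_3^2+x_4^2\le4\}.
\end{align*}
Both balls lie in $\overline B(0,4)$. Their boundary spheres $\bS_1$ and $\bS_2$ pass through the origin and miss $\bT$, so
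$$
\delta:=\tfrac1{10}\dist(\bT,\bS_1\cup\bS_2)\in(0,\tfrac15).
$$
We have $\bB_1\cap\bT=\mathbb S^1\times\{(1,0)\}$ and $\bB_2\cap\bT=\{(1,0)\}\times\mathbb S^1$. Let $\bW$ be the union of these two circles. The set $\bB_1\cap\bB_2$ is a planar lens whose boundary
$$
\gamma:=(\bS_1\cap\bB_2)\cup(\bB_1\cap\bS_2)
$$
consists of two circular arcs. The product $\bM:=\bB_1\times\bB_2\times\bT$ is a compact orientable $8$-manifold with boundary $\partial\bM=(\bS_1\times\bB_2\times\bT)\cup(\bB_1\times\bS_2\times\bT)$.

\begin{definition}
For continuous mappings $u_i\colon\bB_i\to\R^4$ let
$$
G\colon\bM\to\R^8,\qquad G(x,y,t):=(u_1(x)-t,\ u_2(y)-t).
$$
The pair $(u_1,u_2)$ is admissible if $G\neq0$ on $\partial\bM$. In this case we set
$$
I(u_1,u_2):=\deg(G,\bM,0).
$$
\end{definition}

If $u_1$ and $u_2$ have disjoint images, then $G$ has no zeros, so the pair is admissible and $I(u_1,u_2)=0$. For $u_1=u_2=\id$ the only zero of $G$ is $x=y=t=(1,0,1,0)$. It is nondegenerate, since the tangent spaces of the two balls meet in $\operatorname{span}\{e_1,e_3\}$ and the tangent space of $\bT$ is $\operatorname{span}\{e_2,e_4\}$. We orient $\bM$ so that $I(\id,\id)=1$.

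\begin{lemma}\label{topA}
Let $u_i\colon\bB_i\to\R^4$ be continuous. Assume for $i=1,2$ that $u_i(\bS_i)\cap\bT=\emptyset$ and that $u_i|_{\bS_i}$ is homotopic to the inclusion in $\R^4\setminus\bW$. Then $(u_1,u_2)$ is admissible and $I(u_1,u_2)=1$.
\end{lemma}

\begin{proof}
Admissibility is clear. We use cohomology with integer coefficients, see \cite[Chapter~3]{Ha}. Let $\iota$ be the standard generator of $H^4(\R^4,\R^4\setminus\{0\})$. The mapping $G_i(x,t):=u_i(x)-t$ does not vanish on $\bS_i\times\bT$, so it defines a class
$$
c_i:=G_i^*\iota\in H^4(\bB_i\times\bT,\bS_i\times\bT).
$$
If $\pi_i\colon\bM\to\bB_i\times\bT$ are the projections, then
$$
I(u_1,u_2)=\bigl\langle G^*(\iota\times\iota),[\bM,\partial\bM]\bigr\rangle
=\bigl\langle\pi_1^*c_1\smile\pi_2^*c_2,[\bM,\partial\bM]\bigr\rangle .
$$
It is therefore enough to show that $c_i$ is the same for $u_i$ as for the identity.

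By the K\"unneth formula, the restriction
$$
H^4(\bB_i\times\bT,\bS_i\times\bT)\to H^4(\bB_i\times\bW,\bS_i\times\bW)
$$
is identified with the restriction $H^1(\bT)\to H^1(\bW)$, which is an isomorphism. By the Tietze theorem the given homotopy extends to a homotopy between $u_i$ and the inclusion of $\bB_i$ in $\R^4$. Hence $G_i$ and $(x,t)\mapsto x-t$ are homotopic as mappings of pairs $(\bB_i\times\bW,\bS_i\times\bW)\to(\R^4,\R^4\setminus\{0\})$, and the claim follows.
\end{proof}

\begin{lemma}\label{topB}
Let $u\colon B(0,9)\to\R^4$ be a sense reversing homeomorphism such that $|u(x)-x|\le4\delta$ on $\gamma$. Then $(u,u)$ is admissible and $I(u,u)=-1$.
\end{lemma}

\begin{proof}
Let $Y:=\{(x,y)\in B(0,9)^2:x\neq y\}$. The mapping $(x,y)\mapsto\frac{x-y}{|x-y|}$ is a homotopy equivalence $Y\to\mathbb S^3$ with homotopy inverse $e\mapsto(e,0)$. The mapping $e\mapsto\frac{u(e)-u(0)}{|u(e)-u(0)|}$ has degree $-1$, so by Hopf's theorem it is homotopic to a reflection $R$ in a hyperplane. Thus there is a homotopy $\Theta_s\colon Y\to\mathbb S^3$ from $\frac{u(x)-u(y)}{|u(x)-u(y)|}$ to $\frac{R(x-y)}{|x-y|}$. Put
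$$
F_s(x,y):=\bigl((1-s)|u(x)-u(y)|+s|x-y|\bigr)\Theta_s(x,y),\qquad F_s(x,x):=0.
$$
This is continuous in $(s,x,y)$ and vanishes only for $x=y$. The homotopy
$$
(x,y,t)\mapsto\bigl(F_s(x,y),\ (1-s)u(y)+sy-t\bigr)
$$
has no zero on $\partial\bM$. Indeed, at such a zero we would have $x=y\in\gamma$, and then the second component has length at least $6\delta$.

Let $A(\xi,\eta):=(\xi-\eta,\eta)$ on $\R^4\times\R^4$, so that $\det A=1$. For $s=0$ the homotopy equals $A\circ G$, where $G$ corresponds to $(u,u)$. For $s=1$ it equals $(R\times\id)\circ A\circ G_0$, where $G_0$ corresponds to $(\id,\id)$. Hence $(u,u)$ is admissible and $I(u,u)=\det R=-1$.
\end{proof}

\section{Proof of Theorem \ref{four}}

For $u\in W^{1,2}(B(0,10),\R^4)$ we measure the deviation from the identity by
$$
\cE(u):=\int_{\{x\in B(0,10):\ |u(x)-x|\geq\delta\}}\Bigl(1+\frac{|Du|^2}{1+|u|^2}\Bigr)\dx .
$$
The first lemma makes this quantity small by a blow-up. It does not require the functions $|Df_k|^2$ to be uniformly integrable.

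\begin{lemma}\label{blowup}
Let $f_k\wto f$ in $W^{1,2}(\Omega,\R^4)$. There is a subsequence, not relabelled, such that for a.e.\ $a\in\{J_f\neq0\}$ the mappings
$$
u^a_{k,r}(x):=\frac{f_k\bigl(a+rDf(a)^{-1}x\bigr)-f(a)}{r}
$$
satisfy $\lim_{r\to0}\limsup_{k\to\infty}\cE(u^a_{k,r})=0$.
\end{lemma}

\begin{proof}
We take a Borel representative of $f$. Let $\widehat\R^4$ be the one-point compactification of $\R^4$ and let $\lambda_k$ be the image of the measure $|Df_k|^2\dx$ under $x\mapsto(x,f_k(x))$. A subsequence of $\lambda_k$ converges weakly$^*$ to a finite measure $\lambda$ on $\Omega\times\widehat\R^4$. In particular,
\begin{equation}\label{usc}
\limsup_{k\to\infty}\lambda_k(A)\le\lambda(A)\quad\text{for every compact }A\subset\Omega\times\widehat\R^4.
\end{equation}
For Borel sets $E\subset\Omega$ and $i\in\N$ define
$$
\mu(E):=\lambda(E\times\widehat\R^4),\qquad
\nu_i(E):=\lambda\bigl(\{(x,y)\in E\times\R^4:0<|y-f(x)|<\tfrac1i\}\bigr).
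$$
The sets in the definition of $\nu_i(\Omega)$ decrease to the empty set, so $\nu_i(\Omega)\to0$. Hence the densities of the absolutely continuous parts of $\nu_i$ decrease to zero a.e. By Lemma \ref{diff}, almost every $a$ satisfies
\begin{equation}\label{nu}
\lim_{i\to\infty}\limsup_{r\to0}r^{-4}\nu_i(B(a,r))=0.
\end{equation}
Fix such a point $a$ with $J_f(a)\neq0$ at which the conclusion of Lemma \ref{diff} holds for $f$ and~$\mu$. Below, $C$ depends only on $Df(a)$. Set
\begin{gather*}
\ell(x):=f(a)+Df(a)(x-a),\qquad U_r:=a+rDf(a)^{-1}\overline B(0,10),\\
E_r:=\{x\in U_r:|f(x)-\ell(x)|\geq\tfrac12\delta r\}.
\end{gather*}
Lemma \ref{diff} gives $|E_r|=o(r^4)$, and then also $\mu(E_r)=o(r^4)$ and $\mu(U_r)=O(r^4)$.

Fix $M>1$ and consider the compact set
$$
A_r:=\{(x,y)\in U_r\times\R^4:\ |y-\ell(x)|\geq\delta r,\ |y-f(a)|\le Mr\}.
$$
If $(x,y)\in A_r$ and $x\notin E_r$, then $0<|y-f(x)|\le(M+11)r$. So for each $i$ and all small $r$ we have $\lambda(A_r)\le\mu(E_r)+\nu_i(U_r)$, and \eqref{nu} yields $\lambda(A_r)=o(r^4)$.

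We now change variables in $\cE(u^a_{k,r})$. For the term $1$ we use that $f_k\to f$ in $L^2(U_r)$. The other term we split according to whether $|u^a_{k,r}|\le M$ or not, and we apply \eqref{usc} to $A_r$ and to $U_r\times\widehat\R^4$. This gives
$$
\limsup_{k\to\infty}\cE(u^a_{k,r})\le Cr^{-4}\bigl(|E_r|+\lambda(A_r)+M^{-2}\mu(U_r)\bigr).
$$
It remains to let $r\to0$ and then $M\to\infty$.
\end{proof}

\begin{lemma}\label{key}
There is $\epsilon_0>0$ with the following property. Let $u_1,u_2\in W^{1,2}(B(0,10),\R^4)$ be continuous and let $\cE(u_i)<\epsilon_0$ for $i=1,2$. Then there are $w,z\in\overline B(0,\delta)$ such that the mappings
$$
\tilde u_i(x):=u_i(x+w)-w-z,\qquad x\in B(0,9),
$$
satisfy
\begin{enumerate}[\upshape(1)]
\item $|\tilde u_i(x)-x|\le4\delta$ for $x\in\gamma$ and $i=1,2$,
\item if $(\tilde u_1,\tilde u_2)$ is admissible, then $I(\tilde u_1,\tilde u_2)=1$.
\end{enumerate}
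\end{lemma}

\begin{proof}
All constants in this proof are absolute.

\step{1}{Truncation and smoothing.}
Let $\Pi$ be the nearest point projection onto $\overline B(0,20)$. Replacing $u_i$ by $\Pi\circ u_i$ does not change the set $\{|u_i-\id|\geq\delta\}$. The linear homotopy between these mappings moves only values outside $B(0,20)$ and keeps them outside this ball. It therefore affects neither (1), nor admissibility, nor the value of $I$. Since $|D(\Pi\circ u_i)|\le\min\{1,20/|u_i|\}|Du_i|$, we may assume that
$$
|u_i|\le20\qquad\text{and}\qquad\int_{\{|u_i-\id|\geq\delta\}}(1+|Du_i|^2)\dx\le C\epsilon_0.
$$

We cannot apply the area formula to $u_i$ on two-dimensional surfaces, as the Lusin condition may fail there even for homeomorphisms, see \cite{HK}. So let $v_i$ be the mollification of $u_i$ at a scale $\eta$. Then $|v_i|\le20$, and $v_i\to u_i$ uniformly and in $W^{1,2}$ on $B(0,9)$ as $\eta\to0$. For small $\eta$ the set $E_i:=\{x\in B(0,9):|v_i(x)-x|>2\delta\}$ is contained in $\{|u_i-\id|\geq\delta\}$, and
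$$
g_i:=(1+|Dv_i|^2)\chi_{E_i}\quad\text{satisfies}\quad\int_{B(0,9)}g_i\dx\le C\epsilon_0.
$$

\step{2}{Translation in the domain.}
By the Fubini theorem there is $w_\eta\in B(0,\delta)$ such that
\begin{equation}\label{slice}
\sum_{i=1}^2\Bigl(\int_{\bS_i}g_i(x+w_\eta)\,\mathrm d\cH^2(x)+\int_\gamma g_i(x+w_\eta)\,\mathrm d\cH^1(x)\Bigr)\le C\epsilon_0.
\end{equation}
Put $V_i(x):=v_i(x+w_\eta)-w_\eta$. If $\epsilon_0$ is small, \eqref{slice} shows that the Lipschitz function $(|V_i(x)-x|-2\delta)^+$ vanishes somewhere on the closed curve $\gamma$. Its derivative along $\gamma$ is bounded a.e.\ by $2g_i(x+w_\eta)$. Hence, for small $\epsilon_0$,
\begin{equation}\label{ongamma}
|V_i(x)-x|\le2\delta+C\epsilon_0\le3\delta\quad\text{for }x\in\gamma.
\end{equation}

\step{3}{Translation in the target.}
Call $z\in B(0,\delta)$ bad if for some $i$, some $x\in\bS_i$ and some $s\in[0,1]$ we have
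$$
V_i(x)-z\in\bT\qquad\text{or}\qquad(1-s)x+sV_i(x)-z\in\bW.
$$
Since $\dist(\bS_i,\bT)\geq10\delta$, such $x$ must belong to $E_i':=\{x\in\bS_i:|V_i(x)-x|>2\delta\}$. So the bad points are covered by the images of the mappings
\begin{align*}
E_i'\times\bT\ni(x,t)&\mapsto V_i(x)-t,\\
E_i'\times[0,1]\times\bW\ni(x,s,t)&\mapsto(1-s)x+sV_i(x)-t.
\end{align*}
If we treat the two circles of $\bW$ separately, these are smooth mappings of four-dimensional manifolds into $\R^4$. As $|V_i|\le21$, their Jacobians are bounded by $C(1+|DV_i(x)|^2)$. By the area formula and \eqref{slice}, the bad points have measure at most $C\epsilon_0$, which is less than $|B(0,\delta)|$ for small $\epsilon_0$.

Choose $z_\eta\in B(0,\delta)$ which is not bad. Then $V_i-z_\eta$ maps $\bS_i$ into $\R^4\setminus\bT$. In $\R^4\setminus\bW$ its restriction to $\bS_i$ is homotopic to $x\mapsto x-z_\eta$, and hence to the inclusion. Lemma \ref{topA} gives
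\begin{equation}\label{Ione}
I(V_1-z_\eta,V_2-z_\eta)=1.
\end{equation}

\step{4}{Passing to the limit.}
Let $\eta\to0$ along a sequence for which $w_\eta\to w$ and $z_\eta\to z$. Then $V_i-z_\eta\to\tilde u_i$ uniformly on $\bB_1\cup\bB_2$. Now (1) follows from \eqref{ongamma}, and (2) follows from \eqref{Ione} and the stability of the degree under uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
We pass to the subsequence from Lemma \ref{blowup} and let $N$ be the exceptional null set of that lemma.

(a) Suppose that $a\neq b$ are points of $\{J_f\neq0\}\setminus N$ with $f(a)=f(b)$. Choose first $r$ small and then $k$ large so that $u_1:=u^a_{k,r}$ and $u_2:=u^b_{k,r}$ satisfy $\cE(u_i)<\epsilon_0$ and the ellipsoids
$$
a+rDf(a)^{-1}\overline B(0,10)\qquad\text{and}\qquad b+rDf(b)^{-1}\overline B(0,10)
$$
are disjoint subsets of $\Omega$. Since $f_k$ is injective and $f(a)=f(b)$, the mappings $u_1$ and $u_2$ have disjoint images. The same is true of the mappings $\tilde u_1$ and $\tilde u_2$ from Lemma \ref{key}. So this pair is admissible and $I(\tilde u_1,\tilde u_2)=0$, which contradicts Lemma \ref{key}\,(2).

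(b) Suppose that $a\notin N$ and $J_f(a)<0$. For suitable $r$ and $k$ the mapping $u:=u^a_{k,r}$ is a sense reversing homeomorphism with $\cE(u)<\epsilon_0$. Apply Lemma \ref{key} to $u_1=u_2=u$. By (1) and Lemma \ref{topB}, the pair $(\tilde u,\tilde u)$ is admissible and $I(\tilde u,\tilde u)=-1$. This again contradicts (2).

For the last assertion we compose with a reflection if necessary and apply (b) to a constant sequence on balls compactly contained in $\Omega$.
\end{proof}

\section{Proof of Theorem \ref{dense}}

Let $n$ and $p$ be as in Theorem \ref{dense}. Put $d:=1$ if $n=4$ and $d:=\half$ if $n\geq5$. Then $p<d+1$, and we are in one of three cases:
\begin{enumerate}[\quad(A)]
\item $n=4$ and $d=1$;
\item $n=2d+1$, $d\geq2$ and $p\le d$;
\item $n=2d$, $d\geq3$ and $p\le d$.
\end{enumerate}
In all of them
\begin{equation}\label{dims}
2d-1\le n-1\qquad\text{and}\qquad3d<2(n-1).
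\end{equation}

Fix finitely many closed cubes of the grid with vertices $\epsilon\Z^n$, and let $K^j$ be the union of their closed $j$-dimensional faces. We denote by $W^{1,p}(K^j)$ the product of the spaces $W^{1,p}(F)$ over these $j$-faces $F$; only tangential derivatives enter its norm. Let $\Diff$ be the group of sense preserving $C^\infty$ diffeomorphisms of $\R^n$, and let $\cD_j$ be the closure of the restrictions of its elements in $W^{1,p}(K^j)$. For a point or a mapping with values in $\R^n$ we write $h=(h',h_n)$, where $h'$ consists of the first $n-1$ coordinates.

For $N\in\N$ we use the logarithmic cut-off function
$$
\omega_N(x):=\min\Bigl\{1,\frac1N\Bigl(\log\frac1{|x|}\Bigr)^+\Bigr\},\qquad x\in\R^n.
$$
It equals $1$ on $B(0,e^{-N})$ and vanishes outside $B(0,1)$. On every $d$-plane $L$ through the origin,
\begin{equation}\label{cap}
\int_L|D\omega_N|^d\,\mathrm d\cH^d=CN^{1-d}.
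\end{equation}

\begin{lemma}\label{coordinate}
Let $h\in\Diff$ and $\phi\in C^\infty(\R^n)$. Then $(h',\phi)\in\cD_d$.
\end{lemma}

\begin{proof}
We write $K:=K^d$ and $K^\circ:=K^d\setminus K^{d-1}$. Since $\cD_d$ is closed, we are free to change $h'$ and $\phi$ by functions of arbitrarily small norm in $W^{1,p}(K)$.

\step{1}{General position.}
Define the set of pairs lying above each other,
$$
Z:=\{(x,y)\in K\times K:\ h'(x)=h'(y),\ h_n(x)>h_n(y)\}.
$$
Let $T_F$ be the tangent space of a face $F$. Let $\Sigma$ be the set of all $x\in K$ such that $Dh'(x)v=0$ for some $d$-faces $F,F'$ containing $x$, possibly equal, and some unit vector $v\in T_F+T_{F'}$.

Near each $s\in K\setminus\Sigma$ the mapping $h'|_K$ is bi-Lipschitz. Otherwise there would be $d$-faces $F,F'$ and points $x_j\in F$, $y_j\in F'$, $x_j\neq y_j$, tending to $s$, with $|h'(x_j)-h'(y_j)|/|x_j-y_j|\to0$. Then $s\in F\cap F'$, and any limit point $v$ of $(x_j-y_j)/|x_j-y_j|$ would show that $s\in\Sigma$.

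We claim that after a small perturbation of $h$ the following holds.
\begin{enumerate}[\quad(G1)]
\item The set $\Sigma$ is finite. In case (A) both $\Sigma$ and $Z$ are empty.
\item Each point of $K$ occurs in at most one pair from $Z$, and the points of $\Sigma$ occur in none.
\item In case (C) the set $Z^\circ:=Z\cap(K^\circ\times K^\circ)$ is a smooth one-dimensional submanifold of $K^\circ\times K^\circ$, possibly empty. In case (B) put $Z^\circ:=\emptyset$. In both cases each compact subset of $Z$ contains only finitely many points of $Z\setminus Z^\circ$.
\end{enumerate}
Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ on an open set $O\supset K$. We replace $h'$ by $h'+\chi P$, where $P\colon\R^n\to\R^{n-1}$ is a polynomial of degree at most $2$. For small $P$ the new $h$ is still in $\Diff$. Let $\tilde F$ be the intersection of $O$ with the affine hull of $F$. For faces $F,F',F''$ of dimension at most $d$ consider the mappings
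\begin{align*}
&h'(x)-h'(y), && (x,y)\in\tilde F\times\tilde F',\ x\neq y,\\
&\bigl(h'(x)-h'(y),\,h'(x)-h'(z)\bigr), && (x,y,z)\in\tilde F\times\tilde F'\times\tilde F''\text{ pairwise distinct},\\
&Dh'(x)v, && x\in\tilde F\cap\tilde F',\ v\in T_F+T_{F'},\ |v|=1,\\
&\bigl(Dh'(x)v,\,h'(x)-h'(y)\bigr), && (x,v)\text{ as above},\ y\in\tilde F'',\ y\neq x.
\end{align*}
A quadratic polynomial can take arbitrary values at three distinct points. It can also take arbitrary values at two distinct points together with an arbitrary derivative in a given direction at one of them. So at each point of its domain, each of the four mappings is a surjective affine function of $P$. Hence there are arbitrarily small $P$ for which the conclusion of Lemma \ref{sard} holds for all of them.

The domains of the second and the fourth mapping have dimension at most $3d$. By \eqref{dims} these mappings have no zeros, which is (G2). The domain of the third mapping has dimension $\dim F+\dim F'-1\le n-1$. Its zeros are therefore isolated, and only finitely many of them have $x\in F\cap F'$; in case (A) there are none. The zero set of the first mapping has dimension $\dim F+\dim F'-(n-1)$. This number is negative in case (A) and at most zero in case (B). In case (C) it equals one for two $d$-faces and is at most zero otherwise. This proves (G1) and (G3).

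\step{2}{Functions which respect the vertical order.}
We call a Lipschitz function $\zeta\colon K\to\R$ \emph{ordered} if $\zeta-h_n$ is constant near each point of $\Sigma$ and $\zeta(x)>\zeta(y)$ for all $(x,y)\in Z$. We show that
\begin{equation}\label{ordered}
(h',\zeta)\in\cD_d\quad\text{for every ordered }\zeta.
\end{equation}
First, there is $\Lambda>0$ such that
\begin{equation}\label{oneside}
\zeta(y)-\zeta(x)\le\Lambda\bigl(|h'(y)-h'(x)|+(h_n(y)-h_n(x))^+\bigr)\quad\text{for all }x,y\in K.
\end{equation}
By compactness it suffices to check this near each point of $K\times K$. It is clear where the bracket is positive, and the bracket vanishes only on $Z$ and on the diagonal. Near a point of $Z$ the left-hand side is negative. Near $(s,s)$ with $s\notin\Sigma$ we use that $h'|_K$ is bi-Lipschitz near $s$. Near $(s,s)$ with $s\in\Sigma$ the left-hand side equals $h_n(y)-h_n(x)$.

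We now use a one-sided version of McShane's extension formula,
$$
\Phi(\xi):=\min_{x\in K}\bigl\{\zeta(x)+\Lambda|\xi'-h'(x)|+\Lambda(\xi_n-h_n(x))^+\bigr\},\qquad\xi\in\R^n.
$$
The function $\Phi$ is Lipschitz and nondecreasing in $\xi_n$, and $\Phi\circ h=\zeta$ on $K$ by \eqref{oneside}. Its mollifications are nondecreasing in $\xi_n$, are uniformly Lipschitz and converge uniformly. So their compositions with $h$ converge to $\zeta$ weakly in $W^{1,p}(K)$. By Mazur's lemma there are smooth functions $\Phi_k$, nondecreasing in $\xi_n$, with $\Phi_k\circ h\to\zeta$ strongly in $W^{1,p}(K)$. The mappings $H_k(\xi):=(\xi',\Phi_k(\xi)+\xi_n/k)$ belong to $\Diff$, and $H_k\circ h\to(h',\zeta)$ in $W^{1,p}(K)$. This proves \eqref{ordered}.

In case (A) every Lipschitz function is ordered, and the proof is complete. From now on we are in case (B) or (C). As $p\le d$, it suffices to estimate all errors in $W^{1,d}(K)$. The modified functions $\phi$ will only be Lipschitz.

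\step{3}{Corrections near finitely many points.}
For $s\in\Sigma$ let $\chi_r$ be a cut-off function equal to $1$ on $B(s,r)$, supported in $B(s,2r)$, with $|D\chi_r|\le C/r$. The function $\chi_r\cdot(h_n-h_n(s)-\phi+\phi(s))$ has Lipschitz constant bounded independently of $r$, so it tends to zero in $W^{1,d}(K)$ as $r\to0$. Adding these functions to $\phi$, we may assume that $\phi-h_n$ is constant near each point of $\Sigma$.

A limit of pairs from $Z$ either belongs to $Z$ or has the form $(s,s)$, and then $s\in\Sigma$ by Step~1. This has two consequences. First, the set of wrongly ordered pairs
$$
Z_\phi:=\{(x,y)\in Z:\phi(x)\le\phi(y)\}
$$
is compact, because pairs from $Z$ close to $(s,s)$, $s\in\Sigma$, satisfy $\phi(x)-\phi(y)=h_n(x)-h_n(y)>0$. Second, if $Z_+$ and $Z_-$ denote the sets of first and of second entries of pairs from $Z$, then $Z_+\cup\Sigma$ and $Z_-\cup\Sigma$ are compact. By (G2) the sets $Z_+$, $Z_-$ and $\Sigma$ are pairwise disjoint.

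From now on we change $\phi$ only by \emph{safe corrections}: we add a nonnegative Lipschitz function whose support misses $Z_-\cup\Sigma$, or we subtract one whose support misses $Z_+\cup\Sigma$. A safe correction does not change $\phi$ near $\Sigma$ and does not decrease $\phi(x)-\phi(y)$ for any $(x,y)\in Z$.

Let $(x,y)\in Z_\phi$ and $M>\phi(y)-\phi(x)$. Take $r$ so small that $\overline B(x,r)$ misses $Z_-\cup\Sigma$ and meets only those faces which contain $x$. Adding $M\omega_N((\cdot-x)/r)$ is a safe correction which removes $(x,y)$ from $Z_\phi$. Since $d\geq2$, its norm in $W^{1,d}(K)$ tends to zero as $N\to\infty$ by \eqref{cap}. So we can remove any finite number of pairs from $Z_\phi$, and by (G3) we may assume that $Z_\phi\subset Z^\circ$. In case (B) this means that $\phi$ is ordered, and we are done by \eqref{ordered}.

In case (C) the compact set $Z_\phi$ meets only finitely many components of the one-dimensional manifold $Z^\circ$. For each of these which is a circle we remove one of its pairs from $Z_\phi$. After that, $Z_\phi$ is contained in finitely many pairwise disjoint compact arcs of $Z^\circ$. The function $\phi$ is now fixed.

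\step{4}{Covering the double curves alternately on the two sheets.}
Parametrize each of the arcs smoothly and regularly as $t\mapsto(x(t),y(t))$, $t\in[0,1]$. We have $Dh'(x)\dot x=Dh'(y)\dot y$, and $x(t),y(t)\notin\Sigma$ by (G2). So if one of the vectors $\dot x$, $\dot y$ vanished, the other would vanish too, and hence neither does. Using (G2) again, we see that the curves $x(\cdot)$ and $y(\cdot)$ coming from all the arcs are pairwise disjoint smooth embedded arcs in $K^\circ$.

Let $N$ be large. For each arc and $i=0,\dots,N$ put $t_i:=i/N$ and
$$
(c_i,r_i):=\begin{cases}
\bigl(x(t_i),\ \frac{2}{3N}|\dot x(t_i)|\bigr)&\text{for even }i,\\[1mm]
\bigl(y(t_i),\ \frac{2}{3N}|\dot y(t_i)|\bigr)&\text{for odd }i,
\end{cases}
\qquad B_i:=\overline B(c_i,\tfrac54r_i).
$$
We omit the index of the arc. For all large $N$ the following holds.
\begin{enumerate}[\quad(a)]
\item If $|t-t_i|\le\frac1{2N}$, then $B(c_i,r_i)$ contains $x(t)$ for even $i$ and $y(t)$ for odd $i$.
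\item The balls $B_i$ coming from all the arcs are pairwise disjoint.
\item Each $B_i\cap K$ is a $d$-dimensional disc centred at $c_i$ in the interior of one $d$-face. The ball $B_i$ misses $Z_-\cup\Sigma$ for even $i$ and $Z_+\cup\Sigma$ for odd $i$.
\end{enumerate}
Here (a) follows from Taylor's formula, since $\frac12<\frac23$, and (c) follows by compactness. For (b), consider two centres on the same curve, say on $x(\cdot)$, so that $|t_i-t_j|\geq\frac2N$. If $|t_i-t_j|$ is smaller than a suitable constant independent of $N$, then
$$
|c_i-c_j|\geq\frac{1.9}{N}|\dot x(t_i)|>\frac5{6N}\bigl(|\dot x(t_i)|+|\dot x(t_j)|\bigr)=\tfrac54(r_i+r_j).
$$
For all other pairs of centres the distance is bounded below independently of $N$, while the radii tend to zero.

\step{5}{Correction along the double curves.}
By (a) it would suffice to raise $\phi$ on the even balls and to lower it on the odd ones. Done directly, this costs a fixed amount of energy for each ball. We therefore also reparametrize $K$ so that each ball $B(c_i,r_i)$ becomes the image of a much smaller one.

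Let $\theta_N$ be a smooth function on $[0,\infty)$ such that
$$
\theta_N(t)=e^Nt\ \text{ for }t\le e^{-N},\qquad\theta_N(t)=t\ \text{ for }t\geq\tfrac54,\qquad0<\theta_N'(t)\le C/t\ \text{ for }0<t\le\tfrac54,
$$
with $C$ independent of $N$. We obtain it by rounding the corners of the piecewise linear function with nodes $(0,0)$, $(1.1e^{-N},1.1)$, $(1.2,1.2)$ and slope $1$ afterwards. The mapping $\psi_N(x):=\theta_N(|x|)x/|x|$ belongs to $\Diff$ and maps $B(0,e^{-N})$ onto $B(0,1)$. On $B(0,\frac54)$ we have $|D\psi_N(x)|\le C\min\{e^N,1/|x|\}$. Hence for every $d$-plane $L$ through the origin
\begin{equation}\label{stretch}
\int_{L\cap B(0,5/4)}(1+|D\psi_N|^d)\,\mathrm d\cH^d\le CN.
\end{equation}
On each ball $B_i$ define
$$
\Psi_N(x):=c_i+r_i\psi_N\Bigl(\frac{x-c_i}{r_i}\Bigr),\qquad\beta_N(x):=(-1)^i\omega_N\Bigl(\frac{x-c_i}{r_i}\Bigr),
$$
and put $\Psi_N(x):=x$ and $\beta_N(x):=0$ elsewhere. By (b) and (c), $\Psi_N\in\Diff$ and it maps each $d$-face onto itself. Moreover, $\beta_N\circ\Psi_N^{-1}=(-1)^i$ on $B(c_i,r_i)$.

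Fix $M>\max_K\phi-\min_K\phi$ and let $\zeta_N:=\phi+M\beta_N\circ\Psi_N^{-1}$. By (c) this function arises from $\phi$ by safe corrections. By (a), for every $(x,y)\in Z_\phi$ we have
$$
\zeta_N(x)-\zeta_N(y)\geq\phi(x)-\phi(y)+M>0.
$$
So $\zeta_N$ is ordered and $(h',\zeta_N)\in\cD_d$ by \eqref{ordered}. For fixed $N$, composition with $\Psi_N$ from the right is a bounded operator on $W^{1,p}(K)$ which preserves $\Diff$. Therefore
$$
G_N:=(h',\zeta_N)\circ\Psi_N=(h',\phi)\circ\Psi_N+(0,M\beta_N)\in\cD_d.
$$
The mappings $G_N$ are uniformly bounded on $K$. They differ from the fixed Lipschitz mapping $(h',\phi)$ only on at most $CN$ discs of radius at most $C/N$. By \eqref{stretch}, \eqref{cap} and scaling,
$$
\|G_N-(h',\phi)\|^d_{W^{1,d}(K)}\le CN\bigl(N^{-d}\cdot N+N^{1-d}\bigr)\le CN^{2-d},
$$
with $C$ independent of $N$. Since $d\geq3$, this tends to zero, and so $(h',\phi)\in\cD_d$.
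\end{proof}

Next we pass from one skeleton to the following one. Let $\rho_j$ be the mapping which projects each $j$-face $F$, minus its centre, radially from the centre onto $\partial F$.

\begin{lemma}\label{radial}
Let $d<j\le n$ and $u\in\cD_{j-1}$. Then $u\circ\rho_j\in\cD_j$.
\end{lemma}

\begin{proof}
We have $p<j$, so $\int_0^1t^{j-1-p}\,\mathrm dt<\infty$. Integration over the boundaries of concentric cubes shows that every smooth $v$ satisfies $v\circ\rho_j\in W^{1,p}(K^j)$ and
$$
\|v\circ\rho_j\|_{W^{1,p}(K^j)}\le C\|v\|_{W^{1,p}(K^{j-1})}.
$$
The corresponding inequality for $L^p$ norms holds for all $v\in L^p(K^{j-1})$. So if $h_k\in\Diff$ converge to $u$ in $W^{1,p}(K^{j-1})$, then $h_k\circ\rho_j\to u\circ\rho_j$ in $W^{1,p}(K^j)$. Hence we may assume that $u\in\Diff$.

After a similarity, a given $j$-face is $F=[-1,1]^j\times\{0\}\subset\R^j\times\R^{n-j}$, and $\rho_j(x)=x/\|x\|_\infty$ on $F$. For $m\geq6$ let $\vartheta_m$ be obtained by rounding the corners of the piecewise linear function with nodes $(0,0)$, $(\frac1m,1-\frac3m)$, $(1-\frac2m,1-\frac2m)$ and slope $1$ afterwards. We can arrange that $\vartheta_m$ is linear near $0$, that $\vartheta_m(t)=t$ for $t\geq1-\frac1m$, that $0<\vartheta_m'(t)\le C/t$ on $(0,1]$, and that $\vartheta_m\to1$ and $\vartheta_m'\to0$ locally uniformly on $(0,1)$. Let $\tau_m\colon\R^{n-j}\to[0,1]$ be smooth and supported in $\{|y|\le\frac1{2m}\}$, with $\tau_m(0)=1$. With $\|\cdot\|_{2m}$ the $\ell^{2m}$ norm, set
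$$
\sigma_m^F(x,y):=\Bigl((1-\tau_m(y))\,x+\tau_m(y)\,\vartheta_m(\|x\|_{2m})\frac{x}{\|x\|_{2m}},\ y\Bigr).
$$
For $j=n$ the variable $y$ is absent and $\tau_m=1$.

For fixed $y$ the first component is linear near $x=0$ and maps each ray from the origin onto itself with positive derivative. Thus $\sigma_m^F\in\Diff$. It is the identity outside the set $\{\|x\|_\infty\le1-\frac1m,\ |y|\le\frac1{2m}\}$. These sets are pairwise disjoint for different $j$-faces, and each of them meets only its own $j$-face. So the mappings $\sigma^F_m$ combine into one $\sigma_m\in\Diff$.

On $F$ the mappings $\sigma_m$ and their tangential derivatives converge a.e.\ to $\rho_j$ and $D\rho_j$, and these derivatives are bounded by $C/|x|\in L^p(F)$. By dominated convergence $u\circ\sigma_m\to u\circ\rho_j$ in $W^{1,p}(K^j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dense}]
We first find a large class of strong limits of diffeomorphisms and then show that it is weakly dense.

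\step{1}{Mappings which factor through the skeleton.}
Let $g\colon\R^n\to\R^n$ be smooth. By Lemma \ref{coordinate} and the closedness of $\cD_d$, if we replace the last coordinate of an element of $\cD_d$ by a smooth function, we stay in $\cD_d$. By symmetry the same holds for every other coordinate. Starting from the identity and replacing the coordinates one by one, we get $g\in\cD_d$.

Let $\rho^\epsilon:=\rho_{d+1}\circ\dots\circ\rho_n$, where $\epsilon$ is the size of the grid; this mapping is defined a.e.\ in every grid cube. Lemma \ref{radial} gives $g\circ\rho^\epsilon\in\cD_n$. Choose the cubes so that $\Omega\subset K^n$. A sequence of smooth mappings which converges in $W^{1,p}(K^n)$ is a Cauchy sequence in $W^{1,p}(\Omega,\R^n)$. Therefore
\begin{equation}\label{strong}
g\circ\rho^\epsilon\text{ is a strong limit in }W^{1,p}(\Omega,\R^n)\text{ of elements of }\Diff.
\end{equation}
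The same argument with $g=\id$ and arbitrarily many cubes shows that $\rho^1\in W^{1,p}_{\rm loc}(\R^n,\R^n)$. The function $b:=|D\rho^1|\in L^p_{\rm loc}(\R^n)$ is $\Z^n$-periodic, $|D\rho^\epsilon(x)|=b(x/\epsilon)$, and $\rho^\epsilon$ maps each grid cube into itself.

\step{2}{Refining the grid.}
Extend $f$ to a mapping in $W^{1,p}(\R^n,\R^n)$ and take $g_k\in C_c^\infty(\R^n,\R^n)$ converging to it in norm. Given $\epsilon_k>0$, let $A_k$ be the function equal to $\max_Q|Dg_k|$ on each cube $Q$ of the grid of size $\epsilon_k$, and let $F_k:=g_k\circ\rho^{\epsilon_k}$. We choose $\epsilon_k$ so small that
$$
\|F_k-g_k\|_{L^\infty(\R^n)}<\tfrac1k\qquad\text{and}\qquad\bigl\|A_k-|Dg_k|\bigr\|_{L^p(\R^n)}<\tfrac1k.
$$
Then $F_k\to f$ in $L^p(\Omega)$ and $A_k\to|Df|$ in $L^p(\R^n)$. For every $M>0$ the chain rule gives
$$
|DF_k(x)|\le A_k(x)\,b(x/\epsilon_k)\le MA_k(x)+A_k(x)\bigl(b(x/\epsilon_k)-M\bigr)^+.
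$$
The first term on the right converges in $L^p$. Since $A_k$ is constant on the grid cubes, the $L^p$ norm of the second term equals
$$
\|A_k\|_{L^p(\R^n)}\,\|(b-M)^+\|_{L^p((0,1)^n)},
$$
which tends to zero as $M\to\infty$, uniformly in $k$. Hence the functions $|DF_k|^p$ are bounded in $L^1(\Omega)$ and uniformly integrable. It follows that $F_k\wto f$ in $W^{1,p}(\Omega,\R^n)$; for $p=1$ we use the Dunford--Pettis theorem. By \eqref{strong} there are $f_k\in\Diff$ with $\|f_k-F_k\|_{W^{1,p}(\Omega)}<\frac1k$, and these have the required properties.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume (ii). Then either \eqref{old} holds and (i) is \cite[Theorem 1.1]{BHZ}, or $n=4$ and $p=2$ and (i) follows from Theorem \ref{four}\,(a).

If (ii) fails, then $n$ and $p$ satisfy the assumptions of Theorem \ref{dense}. We may assume that $0\in\Omega$. By that theorem the mapping
$$
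f(x):=(x_1^2-x_2^2,\ 2x_1x_2,\ x_3,\dots,x_n)
$$
is a weak limit of diffeomorphisms in $W^{1,p}(\Omega,\R^n)$. It satisfies $J_f(x)=4(x_1^2+x_2^2)>0$ a.e., and it takes the same value at $x$ and at $x^*:=(-x_1,-x_2,x_3,\dots,x_n)$. Given a null set $N$, for a.e.\ $x$ near the origin the points $x$ and $x^*$ are distinct and both lie in $\Omega\setminus N$. So $f$ is not injective a.e., and (i) fails. \qed

\end{document}
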